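\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\corr}{corr}
\DeclareMathOperator{\logit}{logit}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{{\scriptscriptstyle\mathrm T}}
\newcommand{\bM}{\beta^{\mathrm M}}
\newcommand{\bMh}{\hat\beta^{\mathrm M}}
\newcommand{\rd}{\,\mathrm d}
\newcommand{\ii}{\mathrm i}

\title{Spatial logistic regression with marginal and matched-pair\\ interpretations at every distance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
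\maketitle

\begin{abstract}
An odds ratio for spatial binary data can be defined by averaging over the population or by comparing individuals matched on location. Bridge random effects reconcile these definitions when the matched individuals share a site. We construct processes that reconcile them at all distances: the marginal model and the matched-pair model for every two sites are exactly logistic, with coefficients related by a distance-dependent attenuation factor. Within natural scale families, such a process exists precisely when the dependence is specified by a variogram, and a version with a logistic random intercept exists precisely for $\ell_1$ metrics. The main step is the construction of max-stable processes whose bivariate distributions all follow Gumbel's logistic model, with parameters determined by any metric of hyperbolic type. The new fields can be mixing, and allow estimation of both effects at the parametric rate from one realization in up to three dimensions. Under the elliptical bridge process, in contrast, the population-averaged effect has no consistent estimator.
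\end{abstract}

\section{Introduction}

The standard model for binary responses $Y_{sj}$, recorded on individuals $j=1,2,\dots$ at sites $s\in\mathcal S$, is
\begin{equation}\label{eq:glmm}
\logit\pr(Y_{sj}=1\mid u)=x_{sj}^\T\beta+u(s),
\end{equation}
where the responses are independent given the random field $u$ (Diggle et al., 1998). The coefficient $\beta$ compares individuals at one site. The coefficient $\bM$ of a marginal logistic model (Liang and Zeger, 1986) compares individuals in the population at large. For most laws of $u(s)$ the two models are incompatible (Neuhaus et al., 1991). Wang and Louis (2003) found the exception, the bridge distribution, under which $\bM=\phi\beta$ for a constant $\phi\in(0,1)$. Correlated bridge effects have been built from copulas (Parzen et al., 2011; Boehm et al., 2013). Lee and Dunson (2024) built an elliptical bridge process by multiplying a Gaussian process by one random scale.

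Two problems remain. First, these constructions interpret only the two ends of a range of comparisons, between individuals who share a site and between individuals who are unrelated. Matching on neighbourhood lies in between, and is routinely analysed by conditional logistic regression (Breslow and Day, 1980). One would like a spatial model under which this analysis is correct whatever the distance between the matched individuals. Second, spatial data usually consist of one realization, from which the effects have to be estimated. We show that this is impossible for the population-averaged effect under the elliptical bridge process.

We solve both problems with one class of processes. The two logistic requirements determine the distribution of every pair of responses, so the question is whether these bivariate distributions are the margins of a single process. Nested random effects give a positive answer only for tree-like dependence, which excludes continuous increasing functions of Euclidean distance. We give a positive answer for all variograms, and prove converses.

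The construction settles a corresponding question for extremes. Gumbel's (1960) logistic model is the classical bivariate extreme value distribution. Its established multivariate extensions with logistic pairs are exchangeable or nested (Hougaard, 1986; Tawn, 1990). We obtain max-stable processes in which every pair is exactly logistic and the parameter varies continuously with distance. We have not found such a process in the literature.

Several ingredients are borrowed. Mixtures of Brown--Resnick processes (Kabluchko et al., 2009) over random variograms are due to Engelke et al.\ (2015), whose Rayleigh example is one factor of the product \eqref{eq:product} below. That product is a form of the normal mixture representation of Barndorff-Nielsen et al.\ (1982). The use of positive stable effects with Gumbel noise follows Foug\`eres et al.\ (2009), Reich and Shaby (2012) and Oesting (2018). Kernels of hyperbolic type are studied by Monod and Py (2019). All proofs are in the Appendix.

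\section{Logistic models that are interpretable at every distance}

\subsection{Matched pairs and the bridge distribution}

Let $I$ be a set of individuals with linear predictors $\eta_i=x_i^\T\bM$, and put $\sigma(\eta)=1/(1+e^{-\eta})$. We require that
\begin{align}
\pr(Y_i=1)&=\sigma(\eta_i)=:p_i,\label{eq:marg}\\
\pr(Y_i=1,Y_j=0)&=\exp\{(\eta_i-\eta_j)/\phi_{ij}\}\pr(Y_i=0,Y_j=1)\qquad(i\ne j),\label{eq:match}
\end{align}
where the attenuation factors $\phi_{ij}=\phi_{ji}\in(0,1)$ do not depend on covariates. Equation \eqref{eq:match} is the matched-pair model
\[
\logit\pr(Y_i=1\mid Y_i+Y_j=1)=(x_i-x_j)^\T\bM/\phi_{ij}.
\]
Its coefficient is the site-specific effect when $i$ and $j$ share a site, and approaches the population-averaged effect as $\phi_{ij}\to1$. Both requirements concern observable probabilities only.

\begin{definition}
The array $(\phi_{ij})$ is \emph{attainable} if, for every finite set of individuals and all real $\eta_i$, some joint distribution of the responses satisfies \eqref{eq:marg} and \eqref{eq:match}.
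\end{definition}

Recall that $v$ has the bridge distribution with parameter $\phi$ if $E\sigma(\eta/\phi+v)=\sigma(\eta)$ for all $\eta$.

\begin{proposition}\label{prop:pair}
For $\eta_i\neq\eta_j$, equations \eqref{eq:marg} and \eqref{eq:match} determine the law of $(Y_i,Y_j)$ through
\begin{equation}\label{eq:disc}
\pr(Y_i\ne Y_j)=D(\eta_i,\eta_j;\phi_{ij}):=(p_i-p_j)\coth\frac{\eta_i-\eta_j}{2\phi_{ij}}.
\end{equation}
This is the law of two responses that share a bridge random intercept with parameter $\phi_{ij}$. Under the latter model $0\le\corr(Y_i,Y_j)\le1-\phi_{ij}$, and the upper bound is attained whenever $\eta_i=\eta_j$.
\end{proposition}

Thus $1-\phi_{ij}$ is the correlation between responses with equal means, whatever the prevalence, as in the clustered model of Wang and Louis (2004).

\begin{remark}
The marginal requirement is close to automatic. Suppose only that $\pr(Y_i=1)=\pi(\eta_i)\in(0,1)$, and that \eqref{eq:match} holds along a sequence of pairs whose responses become independent. In the limit, $\logit\pi(\eta)-\logit\pi(\eta')=(\eta-\eta')\lim\phi_{ij}^{-1}$, so the marginal model is logistic. Also, pairs are the largest matched sets for which distance can matter. If conditional logistic regression holds for a triple, summing over one response shows that its three pairs have the same attenuation factor.
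\end{remark}

\subsection{Max-stable processes with logistic pairs}

Write $[a,b]=a_0b_0-a_1b_1-\dots-a_mb_m$ for the Lorentz form on $\R^{1+m}$. A metric $d$ on $I$ is \emph{of hyperbolic type} if, on each finite subset, $\cosh d_{ij}=[n_i,n_j]$ for some vectors $n_i$ with $n_{i0}>0$. A \emph{variogram} is a kernel that on each finite subset has the form $\|w_i-w_j\|^2/2$ for Euclidean vectors $w_i$. Equivalently, it is symmetric, conditionally negative definite and zero on the diagonal. A process is \emph{associated} if any two nondecreasing functions of finitely many of its coordinates have nonnegative covariance.

\begin{theorem}\label{thm:maxstable}
Let $d$ be a metric of hyperbolic type on any set $I$, and put
\begin{equation}\label{eq:phi}
\phi_{ij}=1-\exp(-2d_{ij}).
\end{equation}
There is an associated max-stable process $(G_i)_{i\in I}$ with standard Gumbel margins such that, for all $i\ne j$ and $x,y>0$,
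\begin{equation}\label{eq:gumbel}
\pr(G_i\le-\log x,\ G_j\le-\log y)=\exp\{-(x^{1/\phi_{ij}}+y^{1/\phi_{ij}})^{\phi_{ij}}\}.
\end{equation}
Its law can be chosen invariant under any given commutative group of isometries of $d$.
\end{theorem}

The theorem covers three useful cases.
\begin{enumerate}
\item[(i)] \emph{Variograms.} If $\cosh d_{ij}=1+\|w_i-w_j\|^2/2$, take $n_i=(1+\|w_i\|^2/2,\ \|w_i\|^2/2,\ w_i)$.
\item[(ii)] \emph{Time series.} If $d_{ij}=c|t_i-t_j|$, take $n_i=(\cosh ct_i,\sinh ct_i)$. Then $1-\phi_{ij}$ is the AR(1) correlation function.
\item[(iii)] \emph{Nested models.} If $(\phi_{ij})$ is an ultrametric, so is $\cosh d-1$. Ultrametrics are variograms, so (i) applies.
\end{enumerate}

The proof factorizes a transform of the bivariate logistic model into rational factors, with coefficients $\gamma_k=\phi^2/\{k(k-\phi)\}$ for $k\ge1$. A factor can be realized by a Brown--Resnick mixture when $\gamma_k$ is a variogram. Asking this of $\gamma_1$ would prevent $1-\phi$ from decaying faster than the inverse square of distance, which is not summable in the plane. We instead realize the first factor by a Gaussian integral over Lorentz space. Its existence then forces all the remaining $\gamma_k$ to be variograms.

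\subsection{Pairwise bridge processes}

\begin{definition}
Let $G$ and $G'$ be independent copies of a process satisfying \eqref{eq:gumbel}. We call $Z=G-G'$ a \emph{pairwise bridge process}, and define responses by $Y_i=1(\eta_i+Z_i>0)$.
\end{definition}

\begin{corollary}\label{cor:binary}
These responses satisfy \eqref{eq:marg} and \eqref{eq:match}, and \eqref{eq:disc} extends by continuity to $\eta_i=\eta_j$. Each $Z_i$ is standard logistic, and $\corr(Z_i,Z_j)=1-\phi_{ij}^2$. In particular, \eqref{eq:phi} is attainable for every metric of hyperbolic type.
\end{corollary}

The law of $Z$ does not involve covariates or the sampling design. It therefore defines one Kolmogorov-consistent model for all observed and unobserved individuals, including predictive distributions at new sites.

For spatial data, take $I=\mathcal S\times\mathbb N$. Let $\psi\ge0$ be a symmetric kernel on $\mathcal S$ with $\psi(s,s)=0$. Fix a nugget $\tau>0$ and an exponent $0<\nu\le1$. For two distinct individuals at sites $s$ and $t$, possibly with $s=t$, set
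\begin{equation}\label{eq:family}
\cosh d=\{1+\tau+c\,\psi(s,t)\}^{\nu},\qquad \phi(s,t)=1-e^{-2d},
\end{equation}
where $c>0$ controls the range. We write $\phi_0=\phi(s,s)$, so that the site-specific effect is $\beta=\bM/\phi_0$.

\begin{theorem}\label{thm:variogram}
The attenuation function \eqref{eq:family} is attainable for every $c>0$ if and only if $\psi$ is a variogram. In that case it is attained by an associated pairwise bridge process, which can be taken stationary if $\psi$ is translation invariant.
\end{theorem}

The necessity holds for arbitrary joint distributions, with no latent structure assumed. The correlation $1-\phi$ lies between $(4\cosh^2d)^{-1}$ and $(\cosh^2d)^{-1}$. For $\psi(s,t)=\|s-t\|^2$ and $\nu=1$, it decays like $\|s-t\|^{-4}$.

\subsection{Spatial random intercepts}

The responses in Theorem~\ref{thm:variogram} need not have the form \eqref{eq:glmm}. That form is a further restriction, which we can also characterize. Say that \eqref{eq:family} is \emph{attained by a random intercept} if there is a field $u$, with law not depending on covariates, for which model \eqref{eq:glmm} with $\beta=\bM/\phi_0$ satisfies \eqref{eq:marg} and \eqref{eq:match} for all linear predictors. Call $\psi$ an \emph{$\ell_1$ metric} if on each finite subset it has the form $\|w_s-w_t\|_1$; zero distances are allowed.

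\begin{theorem}\label{thm:intercept}
If \eqref{eq:family} is attained by a random intercept for every $c>0$, then $\psi$ is an $\ell_1$ metric. Conversely, let $\psi$ be an $\ell_1$ metric and $\nu\le1/2$. Then for every $c>0$ it is attained by an associated random intercept $u$ that has bridge marginals with parameter $\phi_0$ and
\[
\corr\{u(s),u(t)\}=\frac{1-\phi(s,t)^2}{1-\phi_0^2}.
\]
The responses come from a pairwise bridge process, and $u$ can be taken stationary if $\psi$ is translation invariant.
\end{theorem}

For $\psi(s,t)=\|s-t\|^a$ on $\R^r$, changing $c$ only rescales space, so the theorems apply to each single $c$. The model exists if and only if $a\le2$. For $\nu\le1/2$, it has a random intercept version if and only if $a\le1$.

\section{Inference from one realization}

\subsection{The elliptical bridge process}

The process of Lee and Dunson (2024) is $u=\lambda^{1/2}\zeta$, where $\zeta$ is a centred Gaussian process with correlation kernel $\mathcal R$. The independent scale $\lambda$ is distributed as $2\phi^{-2}\sum_{k\ge1}E_kB_k/k^2$, with independent standard exponential $E_k$ and Bernoulli$(1-\phi^2)$ variables $B_k$. One realization involves only one draw of $\lambda$.

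\begin{proposition}\label{prop:elliptical}
Consider \eqref{eq:glmm} with this process. Fix $\beta\neq0$, $\mathcal R$, and any infinite sequence of sites and covariates. No estimator of $\phi$, or of $\bM=\phi\beta$, is consistent at two different values of $\phi$.
\end{proposition}

The consistency stated by Lee and Dunson for their composite likelihood estimator of $\phi$ therefore needs an ergodicity assumption that their process does not meet. This agrees with their simulations, in which nominal 95\% empirical Bayes intervals for the population-averaged slope covered between 31\% and 70\% of the time under that process.

\subsection{Estimation under pairwise bridge processes}

Let $\mathcal S=\mathbb Z^r$, and let $Z$ be a stationary process from Theorem~\ref{thm:variogram} or~\ref{thm:intercept}. Write $\psi(h)$ and $\phi(h)$ for the values at lag $h$. We observe $N$ individuals at each site of $\{1,\dots,n\}^r$, so $N_n=Nn^r$ in all. The covariates are fixed and bounded, and the smallest eigenvalue of $N_n^{-1}\sum_ix_ix_i^\T$ stays away from zero.

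Let $\bMh$ be the ordinary logistic regression estimator, which ignores dependence, and put $\hat\eta_i=x_i^\T\bMh$. Let $\hat\phi(h)$ solve
\begin{equation}\label{eq:phihat}
\sum\{1(Y_i\ne Y_j)-D(\hat\eta_i,\hat\eta_j;\phi)\}=0,
\end{equation}
where the sum is over observed pairs at lag $h$. For $h=0$ we need $N\ge2$. Define
\[
H_n=\sum_ip_i(1-p_i)x_ix_i^\T,\qquad V_n=\sum_{i,j}\cov(Y_i,Y_j)x_ix_j^\T,\qquad
\rho_n^2=n^{-r}\sum_{\|h\|_\infty<n}\{1-\phi(h)\}.
\]
By \eqref{eq:disc}, $V_n$ is available in closed form.

\begin{theorem}\label{thm:inference}
Suppose that $\psi(h)\to\infty$ as $\|h\|\to\infty$. Then $Z$ is mixing and $\rho_n\to0$. For each fixed $h$,
\[
\bMh-\bM=O_p(\rho_n),\qquad \hat\phi(h)-\phi(h)=O_p(\rho_n).
\]
If also $\sum_h\{1-\phi(h)\}<\infty$, then $\rho_n$ is of order $N_n^{-1/2}$ and $V_n^{-1/2}H_n(\bMh-\bM)$ converges in distribution to a standard normal vector.
\end{theorem}

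The site-specific effect is estimated at the same rate by $\bMh/\hat\phi(0)$. For $\psi(h)=\|h\|^a$, summability holds when $2a\nu>r$, which can be arranged for $r\le3$.

\section{Discussion}

Marginal and matched-pair logistic regression can be exactly correct together, at every distance, in a spatial model whose parameters are estimable from one realization. Three limitations should be noted. The processes are not given in conditionally Gaussian form. We have not developed posterior computation or carried out numerical studies. The random intercept fields of Theorem~\ref{thm:intercept} have non-summable correlations, so Theorem~\ref{thm:inference} gives only a slower rate for them. Finally, our converses concern the scale families \eqref{eq:family}, and do not describe all attainable arrays. Exponential correlation is attainable on the line, but we do not know whether it is attainable isotropically in the plane.

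\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}\setlength{\parsep}{1pt}}
\item Barndorff-Nielsen, O., Kent, J. and S{\o}rensen, M. (1982). Normal variance-mean mixtures and $z$ distributions. \emph{Int. Statist. Rev.} 50, 145--159.
\item Boehm, L., Reich, B. J. and Bandyopadhyay, D. (2013). Bridging conditional and marginal inference for spatially referenced binary data. \emph{Biometrics} 69, 545--554.
\item Breslow, N. E. and Day, N. E. (1980). \emph{Statistical Methods in Cancer Research}, Vol.~I. IARC.
\item de Haan, L. (1984). A spectral representation for max-stable processes. \emph{Ann. Probab.} 12, 1194--1204.
\item Deza, M. and Laurent, M. (1997). \emph{Geometry of Cuts and Metrics}. Springer.
\item Diggle, P. J., Tawn, J. A. and Moyeed, R. A. (1998). Model-based geostatistics. \emph{Appl. Statist.} 47, 299--350.
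\item Engelke, S., Kabluchko, Z. and Schlather, M. (2015). Maxima of independent, non-identically distributed Gaussian vectors. \emph{Bernoulli} 21, 38--61.
\item Foug\`eres, A.-L., Nolan, J. P. and Rootz\'en, H. (2009). Models for dependent extremes using stable mixtures. \emph{Scand. J. Statist.} 36, 42--59.
\item Gumbel, E. J. (1960). Distributions des valeurs extr\^emes en plusieurs dimensions. \emph{Publ. Inst. Statist. Univ. Paris} 9, 171--173.
\item Hougaard, P. (1986). A class of multivariate failure time distributions. \emph{Biometrika} 73, 671--678.
\item Kabluchko, Z., Schlather, M. and de Haan, L. (2009). Stationary max-stable fields associated to negative definite functions. \emph{Ann. Probab.} 37, 2042--2065.
\item Last, G. and Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.
\item Lee, C. J. and Dunson, D. B. (2024). Marginally interpretable spatial logistic regression with bridge processes. arXiv:2412.04744.
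\item Liang, K.-Y. and Zeger, S. L. (1986). Longitudinal data analysis using generalized linear models. \emph{Biometrika} 73, 13--22.
\item Monod, N. and Py, P. (2019). Self-representations of the M\"obius group. \emph{Ann. H. Lebesgue} 2, 259--280.
\item Neuhaus, J. M., Kalbfleisch, J. D. and Hauck, W. W. (1991). A comparison of cluster-specific and population-averaged approaches for analyzing correlated binary data. \emph{Int. Statist. Rev.} 59, 25--35.
\item Newman, C. M. (1980). Normal fluctuations and the FKG inequalities. \emph{Comm. Math. Phys.} 74, 119--128.
\item Oesting, M. (2018). Equivalent representations of max-stable processes via $\ell^p$-norms. \emph{J. Appl. Probab.} 55, 54--68.
\item Parzen, M., Ghosh, S., Lipsitz, S., Sinha, D., Fitzmaurice, G. M., Mallick, B. K. and Ibrahim, J. G. (2011). A generalized linear mixed model for longitudinal binary data with a marginal logit link function. \emph{Ann. Appl. Statist.} 5, 449--467.
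\item Reich, B. J. and Shaby, B. A. (2012). A hierarchical max-stable spatial model for extreme precipitation. \emph{Ann. Appl. Statist.} 6, 1430--1451.
\item Schilling, R. L., Song, R. and Vondra\v{c}ek, Z. (2012). \emph{Bernstein Functions}, 2nd ed. De Gruyter.
\item Tawn, J. A. (1990). Modelling multivariate extreme value distributions. \emph{Biometrika} 77, 245--253.
\item Wang, Z. and Louis, T. A. (2003). Matching conditional and marginal shapes in binary random intercept models using a bridge distribution function. \emph{Biometrika} 90, 765--775.
\item Wang, Z. and Louis, T. A. (2004). Marginalized binary mixed-effects models with covariate-dependent random effects and likelihood inference. \emph{Biometrics} 60, 884--891.
\end{list}}

\begin{center}\Large Appendices\end{center}
\setcounter{section}{0}\setcounter{equation}{0}
\renewcommand{\thesection}{A.\arabic{section}}
\renewcommand{\theequation}{A.\arabic{equation}}
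\renewcommand{\thelemma}{A.\arabic{lemma}}

Section A.1 collects auxiliary results. Sections A.2 and A.3 prove the statements of Sections 2 and 3.

\section{Auxiliary results}

A \emph{spectral family} on a finite set $T$ is a collection $(W_s)_{s\in T}$ of nonnegative functions on a $\sigma$-finite measure space, each with integral one. For a strictly positive family define
\[
K_{st}(z)=\int W_s^{1-z}W_t^{z}\qquad(0\le\operatorname{Re}z\le1).
\]
Multiplying two families on the product space multiplies their transforms $K_{st}$. For a nonnegative vector $x$, put $|x|_\alpha=(\sum_sx_s^{1/\alpha})^\alpha$ if $0<\alpha<1$, and $|x|_0=\max_sx_s$.

The product formula for the gamma function gives
\[
\frac{\Gamma(1-a)\Gamma(1-b)}{\Gamma(1-a-b)}=\prod_{k\ge1}\frac{1-(a+b)/k}{(1-a/k)(1-b/k)}.
\]
Taking $a=\phi z$ and $b=\phi(1-z)$, for $0<\phi<1$, we obtain
\begin{equation}\label{eq:product}
K_\phi(z):=\frac{\Gamma(1-\phi z)\Gamma\{1-\phi(1-z)\}}{\Gamma(1-\phi)}
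=\prod_{k\ge1}\frac1{1+\gamma_kz(1-z)},\qquad \gamma_k=\frac{\phi^2}{k(k-\phi)}.
\end{equation}
Throughout, $E_1,E_2,\dots$ are independent standard exponential variables.

\begin{lemma}\label{lem:mellin}
The pair $F_l=E_l^{-\phi}/\Gamma(1-\phi)$, $l=1,2$, is a spectral family with transform $K_\phi$ and $E\max(xF_1,yF_2)=|(x,y)|_\phi$. Any strictly positive spectral pair with $K_{st}=K_\phi$ also satisfies $\int\max(xW_s,yW_t)=|(x,y)|_\phi$.
\end{lemma}

\begin{proof}
The transform follows from $E(E_1^{-\phi z})=\Gamma(1-\phi z)$. Since a minimum of independent exponential variables is exponential, $\max(xF_1,yF_2)$ has the law of $|(x,y)|_\phi F_1$. For a general pair, use $W_s$ as a probability density. The restriction of $K_{st}$ to the imaginary axis is then the characteristic function of $\log(W_t/W_s)$. It therefore determines $\int\max(x,yW_t/W_s)W_s$.
\end{proof}

\begin{lemma}\label{lem:br}
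If $\Lambda$ is a random variogram on $T$, there is a strictly positive spectral family with $K_{st}(z)=E\exp\{-z(1-z)\Lambda(s,t)\}$.
\end{lemma}

\begin{proof}
Given $\Lambda$, let $(X_s)$ be centred Gaussian, zero at one point of $T$, with $\var(X_s-X_t\mid\Lambda)=2\Lambda(s,t)$. Take $W_s=\exp\{X_s-\var(X_s\mid\Lambda)/2\}$ and apply the Gaussian moment generating function.
\end{proof}

Note that $\operatorname{Re}\{z(1-z)\}\ge0$ on the strip, so all Laplace transforms below converge.

\begin{lemma}\label{lem:integral}
For $k\ge2$ and $0<\phi<1$, with $q(y)=y^2+1/4$,
\begin{equation}\label{eq:integral}
\gamma_k=\frac{2(k-1)}{\pi k^3}\int_0^\infty\frac{\gamma_1}{1+q(y)\gamma_1}\;\frac{y^2\rd y}{q(y)\{y^2+(1/2-1/k)^2\}}.
\end{equation}
\end{lemma}

\begin{proof}
Put $a=1/2$, $b=1/2-1/k\ge0$ and $w=1/\phi-1/2$. Then $\gamma_k=1/\{k^2(w+a)(w+b)\}$ and $w^2=1/4+1/\gamma_1$. The latter gives $\gamma_1/\{1+q(y)\gamma_1\}=1/(y^2+w^2)$. The claim now follows from the partial fraction identity
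\[
\int_0^\infty\frac{y^2\rd y}{(y^2+a^2)(y^2+b^2)(y^2+w^2)}=\frac{\pi}{2(a+b)(a+w)(b+w)}.\qedhere
\]
\end{proof}

The next lemma passes from finite sets to processes. Its Poisson representations are those of de Haan (1984) and Oesting (2018).

\begin{lemma}\label{lem:process}
Fix $0\le\alpha<1$, a set $S$, and symmetric $\phi_{st}\in(0,1)$ for distinct $s,t\in S$. Suppose that every finite $T\subset S$ carries a spectral family with
\begin{equation}\label{eq:pairs}
\int|(xW_s,yW_t)|_\alpha=|(x,y)|_{\phi_{st}}\qquad(s\ne t;\ x,y\ge0).
\end{equation}
If $\alpha=0$, there is an associated max-stable process on $S$ with standard Gumbel margins satisfying \eqref{eq:gumbel}. If $\alpha>0$, there is an associated positive process $A$ with $E\exp(-x^{1/\alpha}A_s)=e^{-x}$ and
\[
E\exp(-x^{1/\alpha}A_s-y^{1/\alpha}A_t)=\exp\{-|(x,y)|_{\phi_{st}}\}\qquad(s\ne t).
\]
In both cases the law can be chosen invariant under a given commutative group of permutations that preserve $\phi$.
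\end{lemma}

\begin{proof}
For finite $T$, let $\mathcal L_T$ be the set of functions $\ell(x)=\int|(x_sW_s)_{s\in T}|_\alpha$ arising from spectral families. By homogeneity, we may take $W_s$ to be the coordinates of the unit simplex, equipped with a measure under which each coordinate integrates to one. These measures have total mass $|T|$ and form a weakly compact convex set. Hence $\mathcal L_T$ is convex and compact under pointwise convergence.

Consider functions $\ell$ of finitely supported $x:S\to[0,\infty)$ with $0\le\ell(x)\le\sum_sx_s$. They form a compact set in the product topology. Let $\mathcal K_T$ consist of those whose restriction to $T$ belongs to $\mathcal L_T$ and has the bivariate values \eqref{eq:pairs}. The sets $\mathcal K_T$ are nonempty, closed, convex and decreasing in $T$. Their intersection $\mathcal K$ is therefore nonempty, compact and convex. The group acts on $\mathcal K$ by commuting continuous affine maps, so the Markov--Kakutani theorem gives an invariant $\ell\in\mathcal K$.

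For finite $T$, represent this $\ell$ by a spectral family on $(\Omega,\mu)$. Let $\{(\theta_l,\omega_l)\}$ be a Poisson process on $(0,\infty)\times\Omega$ with intensity $\mathrm d\theta\otimes\mu$. According as $\alpha=0$ or $\alpha>0$, put
\[
G_s=\max_l\log\frac{W_s(\omega_l)}{\theta_l}
\qquad\text{or}\qquad
A_s=\sum_l\left\{\frac{W_s(\omega_l)}{\Gamma(1-\alpha)\theta_l}\right\}^{1/\alpha}.
\]
The void probability gives $\pr(G_s\le-\log x_s,\ s\in T)=e^{-\ell(x)}$. The Laplace functional, together with $\int_0^\infty\{1-\exp(-a\theta^{-1/\alpha})\}\rd\theta=\Gamma(1-\alpha)a^\alpha$, gives $E\exp(-\sum_sx_s^{1/\alpha}A_s)=e^{-\ell(x)}$.

These laws depend only on $\ell$, so they are consistent and invariant, and Kolmogorov's theorem gives the process. Max-stability follows from homogeneity of $\ell$. Finally, $G_s$ and $A_s$ increase when Poisson points are added. Association follows from the Harris--FKG inequality, by which increasing square-integrable functionals of a Poisson process have nonnegative covariance (Last and Penrose, 2017, Chapter 20).
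\end{proof}

\section{Proofs for Section 2}

\begin{proof}[Proof of Proposition~\ref{prop:pair}]
The difference of the two discordant probabilities is $p_i-p_j$, and \eqref{eq:match} gives their ratio. This yields \eqref{eq:disc}, which together with the margins determines the table.

Write $\phi=\phi_{ij}$. Suppose that, given a bridge variable $v$, the responses are independent with probabilities $\sigma(\eta_i/\phi+v)$ and $\sigma(\eta_j/\phi+v)$. Then \eqref{eq:marg} holds by definition. Equation \eqref{eq:match} holds given $v$, and hence unconditionally. By continuity, the probability of discordance at $\eta_i=\eta_j$ is $2\phi p_i(1-p_i)$. The correlation there is thus $1-\phi$, which means that $\var\sigma(\eta_i/\phi+v)=(1-\phi)p_i(1-p_i)$. The upper bound in general follows from the Cauchy--Schwarz inequality. The lower bound holds because both conditional probabilities increase with $v$.
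\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maxstable}]
Fix a finite $T\subset I$. Write $\gamma_k(i,j)$ for $\gamma_k$ evaluated at $\phi_{ij}$, with $\gamma_k(i,i)=0$. By \eqref{eq:phi}, $\gamma_1(i,j)=4\sinh^2d_{ij}$. We construct a strictly positive spectral family with $K_{ij}=K_{\phi_{ij}}$.

\emph{Step 1: the first factor.} Choose $n_i\in\R^{1+m}$ with $[n_i,n_j]=\cosh d_{ij}$. On $\R^{1+m}\times\R^{1+m}$ with Lebesgue measure, define
\[
W_i(\xi,\xi')=\pi^{-(m+1)}\exp\{-Q_i(\xi)-Q_i(\xi')\},\qquad Q_i(\xi)=2[n_i,\xi]^2-[\xi,\xi].
\]
Lorentz transformations preserve $[\cdot,\cdot]$ and Lebesgue measure. To compute an integral involving only $i$ and $j$, we may therefore assume that $n_i=(1,0,\dots,0)$ and $n_j=(\cosh d,\sinh d,0,\dots,0)$, where $d=d_{ij}$. Then $Q_i(\xi)=\sum_l\xi_l^2$, so $\int W_i=1$. Also,
\[
Q_j(\xi)=(\xi_0^2+\xi_1^2)\cosh2d-2\xi_0\xi_1\sinh2d+\sum_{l\ge2}\xi_l^2,
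\]
which has eigenvalues $e^{2d},e^{-2d},1,\dots,1$. Gaussian integration over $\xi$ and $\xi'$ shows that the transform of this family is
\begin{equation}\label{eq:first}
K^{(1)}_{ij}(z)=\frac1{(1-z+ze^{2d})(1-z+ze^{-2d})}=\frac1{1+\gamma_1(i,j)z(1-z)}.
\end{equation}

\emph{Step 2: the other coefficients are variograms.} For real $y$, the functions $f_i=W_i^{1/2+\ii y}$ are unit vectors in complex $L^2$. By \eqref{eq:first},
\[
\int\bar f_if_j=K^{(1)}_{ij}(1/2+\ii y)=\frac1{1+q(y)\gamma_1(i,j)}.
\]
Consequently,
\[
\frac{\gamma_1(i,j)}{1+q(y)\gamma_1(i,j)}=\frac{\|f_i-f_j\|^2}{2q(y)}
\]
is a variogram. Variograms form a closed convex cone. Lemma~\ref{lem:integral} thus shows that $\gamma_k$ is a variogram on $T$ for every $k\ge2$.

\emph{Step 3: the product.} Since $\gamma_k\le1/\{k(k-1)\}$, the sum $\Lambda=\sum_{k\ge2}E_k\gamma_k$ is almost surely finite, and is a random variogram. Lemma~\ref{lem:br} gives a family with transform $\prod_{k\ge2}\{1+\gamma_k(i,j)z(1-z)\}^{-1}$. Its product with the family of Step 1 has transform $K_{\phi_{ij}}$, by \eqref{eq:product}. Lemma~\ref{lem:mellin} now gives \eqref{eq:pairs} with $\alpha=0$, and Lemma~\ref{lem:process} completes the proof.
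\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:binary}]
Fix $i\ne j$ and write $\phi=\phi_{ij}$. Let $A$ be positive stable with $Ee^{-xA}=\exp(-x^\phi)$, and let $g_1,g_2$ be independent standard Gumbel variables. Conditioning on $A$ shows that $\phi(\log A+g_1,\log A+g_2)$ has distribution \eqref{eq:gumbel}. The difference of two independent standard Gumbel variables is standard logistic. Subtracting an independent copy therefore gives
\begin{equation}\label{eq:latent}
(Z_i,Z_j)\overset d=\phi\,(v+\epsilon_1,\ v+\epsilon_2),
\end{equation}
where $v=\log A-\log A'$ and $\epsilon_1,\epsilon_2$ are independent standard logistic variables, independent of $v$.

Since $Z_i$ is itself standard logistic, $E\sigma(\eta/\phi+v)=\pr(\eta+Z_i>0)=\sigma(\eta)$. Thus $v$ is a bridge variable, and $(Y_i,Y_j)$ follows the random intercept model of Proposition~\ref{prop:pair}. Finally, \eqref{eq:latent} gives $\var(Z_i-Z_j)=2\phi^2\var(Z_i)$, so the correlation is $1-\phi^2$.
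\end{proof}

We use the following standard facts about Bernstein functions $f(x)=a+bx+\int(1-e^{-\theta x})\mu(\mathrm d\theta)$, where $a,b,\mu\ge0$ (Schilling et al., 2012). They are closed under composition and finite-valued mixing. They include $x^\nu$ for $0<\nu\le1$, and $x/(1+qx)$ for $q>0$. If $\psi$ is a variogram, so is $f(\psi)-f(0)$.

\begin{proof}[Proof of Theorem~\ref{thm:variogram}]
Suppose that $\psi$ is a variogram. Let $s_i$ denote the site of individual $i$. The kernel $\tau1(i\ne j)+c\psi(s_i,s_j)$ is a variogram on $I$, and hence so is $\cosh d-1$. Example (i), Theorem~\ref{thm:maxstable} and Corollary~\ref{cor:binary} give the process. It is associated because $G$ and $-G'$ are independent and associated. If $\psi$ is translation invariant, translations of the sites form a commutative group of isometries.

Conversely, suppose that \eqref{eq:family} is attainable. Take $m$ individuals at each site of a finite set $T$, with distinct linear predictors tending to zero. By Proposition~\ref{prop:pair}, their correlation matrices converge to the matrix with off-diagonal entries $1-\phi_{ij}$, which is therefore positive semidefinite. Give each individual at $s$ the weight $a_s/m$, where $\sum_sa_s=0$. Then
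\[
\sum_{s,t}a_sa_t\{1-\phi(s,t)\}+\frac{\phi_0}m\sum_sa_s^2\ge0.
\]
Letting $m\to\infty$ yields $\sum_{s,t}a_sa_t\{\phi(s,t)-\phi_0\}\le0$. Since $\tau>0$, there is a constant $C=C(\tau,\nu)>0$ such that
\begin{equation}\label{eq:smallc}
\phi(s,t)-\phi_0=Cc\,\psi(s,t)+O(c^2)\qquad(c\to0).
\end{equation}
Dividing by $c$ and letting $c\to0$ shows that $\psi$ is conditionally negative definite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:intercept}]
For $B\subset T$, let $\chi_B(s,t)$ indicate that $B$ contains exactly one of $s$ and $t$. The $\ell_1$ metrics on a finite set $T$ are the nonnegative combinations of these cuts (Deza and Laurent, 1997). They thus form a closed convex cone, and each is a variogram.

This cone is preserved by $\psi\mapsto f(\psi)-f(0)$ for Bernstein $f$. To see this, write $\psi=\sum_B\mu_B\chi_B$ and draw each $B$ an independent Poisson$(\theta\mu_B/2)$ number of times. The points covered an odd number of times form a random set, whose cut has expectation $(1-e^{-\theta\psi})/2$.

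\emph{Sufficiency.} Fix a finite $T\subset\mathcal S$, and let $\gamma_k^0$ be the value of $\gamma_k$ at $\phi_0$. We have $\gamma_1=4\{(1+\tau+c\psi)^{2\nu}-1\}$, which is a Bernstein function of $\psi$ because $\nu\le1/2$. By Lemma~\ref{lem:integral}, so is every $\gamma_k$. Hence $\gamma_k-\gamma_k^0=\sum_B\mu_{kB}\chi_B$ with $\mu_{kB}\ge0$.

Given $(E_k)$, let $N_{kB}$ be independent Poisson variables with means $E_k\mu_{kB}/\gamma_k^0$. Let $U_{kB}$ be a sum of $N_{kB}$ further independent standard exponential variables, and put $\Lambda_k=\gamma_k^0\sum_BU_{kB}\chi_B$. The $\Lambda_k$ are independent random variograms with means $\gamma_k-\gamma_k^0$, which are summable. For $q=z(1-z)$,
\[
E\exp\{-q\Lambda_k(s,t)\}
=E\exp\left\{-E_k\frac{(\gamma_k-\gamma_k^0)q}{1+\gamma_k^0q}\right\}
=\frac{1+\gamma_k^0q}{1+\gamma_kq},
\]
where $\gamma_k=\gamma_k(s,t)$. Applying Lemma~\ref{lem:br} to $\sum_k\Lambda_k$ gives a family $W$ with transform $K_{\phi(s,t)}/K_{\phi_0}$.

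Multiply each $W_s$ by an independent copy $F_s$ of the variable in Lemma~\ref{lem:mellin} with parameter $\phi_0$. The product has transform $K_{\phi(s,t)}$ for $s\ne t$. Using both parts of that lemma,
\[
E|(xW_s,yW_t)|_{\phi_0}=E\max(xW_sF_s,yW_tF_t)=|(x,y)|_{\phi(s,t)}.
\]
Lemma~\ref{lem:process} with $\alpha=\phi_0$ now gives a positive associated process $A$ on $\mathcal S$, stationary if $\psi$ is translation invariant.

Put $G_{sj}=\phi_0(\log A_s+g_{sj})$, with independent standard Gumbel $g_{sj}$. Conditioning on $A$ verifies \eqref{eq:gumbel}, with parameter $\phi(s,t)$ at distinct sites and $\phi_0$ at a common site. The resulting pairwise bridge process is
\[
Z_{sj}=\phi_0\{u(s)+\epsilon_{sj}\},\qquad u(s)=\log A_s-\log A'_s,
\]
with independent standard logistic $\epsilon_{sj}$. Both $u$ and $Z$ are associated. Given $u$, the responses follow \eqref{eq:glmm} with $\beta=\bM/\phi_0$. Corollary~\ref{cor:binary} gives \eqref{eq:marg} and \eqref{eq:match}, and hence the bridge marginals. Applied to two distinct individuals, it also gives $\phi_0^2\cov\{u(s),u(t)\}=\pi^2\{1-\phi(s,t)^2\}/3$, including when $s=t$.

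\emph{Necessity.} Let $u$ attain \eqref{eq:family}. The probabilities $\pr(Y_i=Y_j=1)$, as functions of the two predictors, are the joint survival function of $\phi_0(u(s)+\epsilon_1,u(t)+\epsilon_2)$. By Proposition~\ref{prop:pair} and continuity, this vector has the law \eqref{eq:latent} with $\phi=\phi(s,t)$.

Put $\delta=\phi(s,t)/\phi_0-1\ge0$. Taking the difference of the two coordinates, $u(s)-u(t)+\epsilon_1-\epsilon_2$ has the law of $(1+\delta)(\epsilon_1-\epsilon_2)$. The logistic characteristic function is $\pi y/\sinh(\pi y)$. Thus the characteristic function $\kappa$ of $u(s)-u(t)$ satisfies, for $y>0$,
\[
-\log\kappa(y)=2[f\{(1+\delta)\pi y\}-f(\pi y)],\qquad f(x)=\log\frac{\sinh x}x.
\]
Now $f'(x)=\coth x-1/x$ lies between $\max(0,1-1/x)$ and $\min(1,x/3)$. As $\delta\downarrow0$, this gives $1-\kappa(y)=O(\delta y^2)$ on $(0,1)$ and
\[
1-\kappa(y)=2\pi\delta y+O(\delta+\delta^2y^2)\qquad(1\le y\le1/\delta).
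\]
Using $0\le1-\kappa\le1$ beyond $1/\delta$, we obtain
\[
E|u(s)-u(t)|=\frac2\pi\int_0^\infty\frac{1-\kappa(y)}{y^2}\rd y=4\delta\log(1/\delta)+O(\delta).
\]
If $\delta=0$, the left side is zero. By \eqref{eq:smallc}, $E|u(s)-u(t)|/\{c\log(1/c)\}$ tends to $4C\psi(s,t)/\phi_0$ as $c\to0$. For each $c$, the kernel $E|u(s)-u(t)|$ is a mixture of $\ell_1$ metrics. The cone is closed, so $\psi$ is an $\ell_1$ metric.
\end{proof}

\section{Proofs for Section 3}

\begin{proof}[Proof of Proposition~\ref{prop:elliptical}]
The law of the entire response sequence is $\int P_\lambda\,m_\phi(\mathrm d\lambda)$. Here $m_\phi$ is the law of $\lambda$, and $P_\lambda$ does not depend on $\phi$. On the event $B_1=1$, the variable $\lambda$ is an exponential variable plus an independent nonnegative one. So $m_\phi$ dominates a measure whose density is positive on a half-line $(a,\infty)$.

For $\phi\ne\phi'$, there is consequently a nonzero measure $m$ with $m\le m_\phi$ and $m\le m_{\phi'}$. An estimator consistent at both values would converge to two different constants in measure under $\int P_\lambda\,m(\mathrm d\lambda)$, which is impossible.
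\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inference}]
We follow the method of Newman (1980). Let $X$ be an associated square-integrable vector, and let $f,g$ be real functions with coordinatewise Lipschitz constants $a_i,b_j$. Then
\begin{equation}\label{eq:newman}
|\cov\{f(X),g(X)\}|\le\sum_{i,j}a_ib_j\cov(X_i,X_j).
\end{equation}
Indeed, $\sum_ia_iX_i\pm f(X)$ and $\sum_jb_jX_j\pm g(X)$ are nondecreasing in $X$. Adding the two covariances with equal signs, and then the two with opposite signs, gives \eqref{eq:newman}.

Both $Z$ and $Y$ are associated. Since $\phi(h)\to1$, we have $\rho_n\to0$, and the covariances $\pi^2\{1-\phi(h)^2\}/3$ of $Z$ tend to zero. Inequality \eqref{eq:newman} gives mixing for bounded Lipschitz functions of finitely many coordinates. These are dense in $L^2$, so $Z$ is mixing.

\emph{Rates.} Proposition~\ref{prop:pair} gives $0\le\cov(Y_i,Y_j)\le(1-\phi_{ij})/4$, and so $\sum_{i,j}\cov(Y_i,Y_j)=O(N_n^2\rho_n^2)$. The score $S_n=\sum_ix_i(Y_i-p_i)$ has mean zero, and is therefore $O_p(N_n\rho_n)$.

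The logistic log-likelihood $L_n$ is concave, and its summands have bounded third derivatives. Uniformly for bounded $b$,
\[
\frac{L_n(\bM+\rho_nb)-L_n(\bM)}{N_n\rho_n^2}=\frac{b^\T S_n}{N_n\rho_n}-\frac{b^\T H_nb}{2N_n}+O(\rho_n).
\]
The eigenvalues of $H_n/N_n$ are bounded away from zero and infinity. By concavity, the maximizer exists with probability tending to one, and
\begin{equation}\label{eq:expansion}
\bMh-\bM=H_n^{-1}S_n+o_p(\rho_n)=O_p(\rho_n).
\end{equation}

The number of pairs in \eqref{eq:phihat} is of order $N_n$. The count $\sum|Y_i-Y_j|$ has bounded coordinatewise Lipschitz constants, so \eqref{eq:newman} bounds its variance by $O(N_n^2\rho_n^2)$. Its mean is $\sum D\{\eta_i,\eta_j;\phi(h)\}$. The function $D$ extends smoothly to $\R^2\times(0,\infty)$, with
\[
\frac{\partial D}{\partial\phi}=2\,\frac{\sigma(\eta)-\sigma(\eta')}{\eta-\eta'}\left(\frac x{\sinh x}\right)^2>0,\qquad x=\frac{\eta-\eta'}{2\phi}.
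\]
Thus the left side of \eqref{eq:phihat}, divided by $N_n$, is $O_p(\rho_n)$ at $\phi(h)$. It is decreasing in $\phi$, with slope bounded away from zero near $\phi(h)$ with probability tending to one. Hence $\hat\phi(h)-\phi(h)=O_p(\rho_n)$.

\emph{Normality.} Assume summability. Then $\rho_n^2$ is of order $N_n^{-1}$, and $V_n=O(N_n)$.

For a lower bound, replace each $Y_i$ by the average of $m$ responses at the same site with the same predictor, using disjoint sets of individuals. This leaves the covariances for $i\ne j$ unchanged, and multiplies each variance by $1-\phi_0+\phi_0/m$. The resulting matrix is positive semidefinite. Letting $m\to\infty$ gives $V_n\succeq\phi_0H_n$.

For a unit vector $w$, we can therefore write $w^\T V_n^{-1/2}S_n=N_n^{-1/2}\sum_ia_i(Y_i-p_i)$ with uniformly bounded $a_i$. This sum has variance one. Divide the sampling region into cubes of side $m$, truncated at the boundary, and let $\xi_b$ be the part of the sum from cube $b$. At most $n^r\min(1,\|h\|_1/m)$ pairs of sites at lag $h$ lie in different cubes. Hence $N_n^{-1}\sum\cov(Y_i,Y_j)$, summed over individuals in different cubes, is at most a constant times
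\[
\varepsilon_m=\sum_h\{1-\phi(h)\}\min(1,\|h\|_1/m),
\]
and $\varepsilon_m\to0$ as $m\to\infty$. It follows that $\sum_b\var(\xi_b)=1+O(\varepsilon_m)$. Applying \eqref{eq:newman} to real and imaginary parts, and removing one cube at a time, also gives
\[
\Big|E\exp\Big(\ii y\sum_b\xi_b\Big)-\prod_bE\exp(\ii y\xi_b)\Big|=O(y^2\varepsilon_m)
\]
uniformly in $n$. For fixed $m$, the $\xi_b$ are centred and uniformly $O(N_n^{-1/2})$. The product thus equals $\exp\{-y^2\sum_b\var(\xi_b)/2\}+o(1)$ as $n\to\infty$.

Letting $n\to\infty$ and then $m\to\infty$ shows that $w^\T V_n^{-1/2}S_n$ is asymptotically standard normal. The Cram\'er--Wold device and \eqref{eq:expansion} complete the proof.
\end{proof}

\end{document}
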